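\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathbb W}
\newcommand{\maV}{\mathcal V}
\newcommand{\maE}{\mathcal E}
\newcommand{\maI}{\mathcal I}

\begin{document}
\title{An exchange proof of the product form\\ for the general stochastic matching model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the stochastic matching model on a general compatibility graph, under the policy `First Come, First Matched' (FCFM). Moyal, Bu\v{s}i\'c and Mairesse found its stability region and showed that its stationary distribution has a product form. We give a short, self-contained proof of their theorem. The product form is the reversible measure of a stack, and the difference between FCFM and the stack is a sum of terms, each of which changes sign when two adjacent items are exchanged.
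\end{abstract}

\section{Introduction}
\label{sec:intro}

In the general stochastic matching model (GM) of Mairesse and Moyal \cite{MM16}, items arrive one at a time, with classes drawn independently from a distribution $\mu$ on the nodes of a graph $G$. An item that finds a waiting item of an adjacent class leaves with one such item, chosen by a matching policy. Otherwise it waits. The model is a relative of the bipartite matching model of \cite{CKW09,AW12}, where customers and servers arrive in pairs.

The first question about a GM is whether it is stable. It is shown in \cite{MM16} that the Hall-type condition (\ref{eq:Ncond}) below is always necessary, and that it is sufficient for the policy `Match the Longest'. For priority policies it need not be sufficient \cite{MP17}. Moyal, Bu\v{s}i\'c and Mairesse \cite{MBM21} proved that it is sufficient for `First Come, First Matched' (FCFM), and obtained the stationary distribution in product form. Their result was extended to graphs with self-loops in \cite{BMMR20}.

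We know of two proofs of this theorem. The original one adapts the dynamic reversibility of \cite{ABMW18}. It builds two chains on words over a doubled alphabet, determines their state spaces, pairs off their transitions in five cases, and projects the result back onto the queue. A simpler proof is due to Comte \cite{Com22}, who showed that the model is an order-independent loss queue in the sense of \cite{BKK95,BK96}. There the work lies in the partial balance equations: one lists all the ways of inserting an item into a given queue, and evaluates the resulting sum by induction on the queue length. This induction is written out in \cite[Section 3.1]{GR20} and \cite[Theorem 1]{CD21}. For related queues, such sums have also been evaluated by telescoping, see \cite{AW12,ABDV19}.

In this paper we give a proof in which that sum never has to be evaluated. Suppose that every match removed the \emph{last} item in line. The queue would then be a stack, that is, a random walk on a tree, and the product form can be read off as its reversible measure. To return to FCFM, we move the removed position forward one step at a time. Each step leaves the flow into every state unchanged, for a single reason: under the product form, given that the match is among the first $k$ items, the items in positions $k$ and $k+1$ are exchangeable. The argument needs no enlarged state space, no list of predecessors and no induction. It also explains where the formula comes from.

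Several ingredients are borrowed. The reversibility of walks on trees is classical \cite{Kel79}. That the product form rests on order independence is the insight of \cite{BKK95}, brought to the GM by \cite{Com22}. That an order-independent queue and the corresponding stack share an invariant measure is a special case of a theorem of Comte and Dorsman \cite[Theorem 2 and Example 3]{CD21}, which they prove through partial balance. We compute the normalizing constant by sorting words according to the first occurrences of their letters, as in \cite{MBM21}. What we believe to be new is the direct comparison with the stack by an exchange of two letters, and its use to derive the product form.

Section \ref{sec:model} sets up the model. Section \ref{sec:product} states the theorem and contains its complete proof. Section \ref{sec:PS}, on which nothing else depends, shows that the same exchange gives the product form of \cite{CD21} in a few lines.

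\section{The model}
\label{sec:model}

\subsection{General notation}

We write $\N=\{0,1,2,\dots\}$. The finite words over a set $A$ form the set $A^*$, which includes the empty word $\emptyset$. Deleting the $k$-th letter of $w=w_1\dots w_q$ gives the word $w_{[k]}$. The unit mass at $w$ is $\delta_w$.

Throughout, $G=(\maV,\maE)$ is a finite connected simple graph with at least two nodes. For $U\subset\maV$, let $\maE(U)$ be the set of nodes having a neighbor in $U$. A non-empty set of pairwise non-adjacent nodes is called \emph{independent}, and $\mathbb I(G)$ is the family of these sets.

\subsection{Formal definition of the model}

Let $\mu$ be a probability measure on $\maV$ with full support. The classes of the successive items are independent with law $\mu$, and two items are \emph{compatible} when their classes are adjacent in $G$. Under {\sc fcfm}, an incoming item leaves at once with the oldest compatible item in line. If there is none, it joins the end of the line.

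\subsection{Markov representation}

Let $W_n$ list the classes of the items in line at time $n$, oldest first. The \emph{natural chain} $(W_n)_{n\in\N}$ is a Markov chain on
\[
\W=\{w\in\maV^*:\ \text{no two letters of $w$ are adjacent in $G$}\}.
\]
Let $\W_q$ be the finite set of words of $\W$ of length $q$. For $w\in\W_q$, put $r_0(w)=0$ and
\[
r_k(w)=\mu\bigl(\maE(\{w_1,\dots,w_k\})\bigr),\qquad 1\le k\le q.
\]
These $q$ numbers are positive, since $G$ has no isolated node. Under {\sc fcfm}, $r_k(w)$ is the probability that the incoming item is matched with one of the first $k$ items of $w$. The transition matrix $P$ of the natural chain is therefore given by
\begin{equation}
\label{eq:P}
P(w,\cdot)=\sum_{v\in\maV:\,wv\in\W}\mu(v)\,\delta_{wv}+\sum_{k=1}^q\bigl(r_k(w)-r_{k-1}(w)\bigr)\,\delta_{w_{[k]}},\qquad w\in\W_q.
\end{equation}
The chain is irreducible. Indeed, the arrivals $w_1,\dots,w_q$ lead from $\emptyset$ to $w$, and successive arrivals of neighbors of $w_1,\dots,w_q$ lead back to $\emptyset$.

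\subsection{Stability of the matching model}

Following \cite{MM16}, let $\textsc{stab}(G,\textsc{fcfm})$ be the set of fully supported $\mu$ for which $(W_n)$ is positive recurrent. Let $\textsc{Ncond}(G)$ be the set of fully supported $\mu$ such that
\begin{equation}
\label{eq:Ncond}
\mu(\maI)<\mu(\maE(\maI))\quad\text{for every }\maI\in\mathbb I(G).
\end{equation}

The only outside results we use are two textbook facts on irreducible Markov chains with countably many states \cite[Theorems 1.7.6 and 1.7.7]{Nor97}:
\begin{itemize}
\item[(M1)] such a chain is positive recurrent if and only if it has a stationary probability;
\item[(M2)] if it is recurrent, its invariant measures are all proportional.
\end{itemize}

\section{Product form}
\label{sec:product}

The result to be proved is Theorem 1 of \cite{MBM21}.

\begin{theorem}[Moyal, Bu\v{s}i\'c and Mairesse]
\label{thm:main}
For a connected non-bipartite graph $G$, we have $\textsc{stab}(G,\textsc{fcfm})=\textsc{Ncond}(G)$. When $\mu$ lies in this set, the natural chain has the unique stationary probability $\Pi_W=\alpha\pi$, where $\pi(\emptyset)=1$,
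\begin{equation}
\label{eq:pi}
\pi(w)=\prod_{\ell=1}^q\frac{\mu(w_\ell)}{r_\ell(w)}=\prod_{\ell=1}^q\frac{\mu(w_\ell)}{\mu\bigl(\maE(\{w_1,\dots,w_\ell\})\bigr)},\qquad w=w_1\dots w_q\in\W,
\end{equation}
and
\begin{equation}
\label{eq:alpha}
\alpha^{-1}=1+\sum_{\maI\in\mathbb I(G)}\ \sum_{(i_1,\dots,i_m)}\ \prod_{j=1}^{m}\frac{\mu(i_j)}{\mu(\maE(\maI_j))-\mu(\maI_j)}.
\end{equation}
Here $m=|\maI|$, the inner sum runs over the $m!$ orderings of $\maI$, and $\maI_j=\{i_1,\dots,i_j\}$.
\end{theorem}

We first show that $\pi$ is invariant, whether or not (\ref{eq:Ncond}) holds. Both directions of the stability criterion then follow from the value of its total mass.

\subsection{An auxiliary Markov chain}

The \emph{stack} is the chain on $\W$ that stores the same items as the natural chain, but removes the last item in line whenever the natural chain would make a match. Its transition matrix is
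\begin{equation}
\label{eq:Q}
Q(w,\cdot)=\sum_{v\in\maV:\,wv\in\W}\mu(v)\,\delta_{wv}+r_q(w)\,\delta_{w_{[q]}},\qquad w\in\W_q,
\end{equation}
the last term being absent for $q=0$. The stack is not a matching policy, since the removed item may be incompatible with the incoming one.

\begin{ex}
Let $G$ be the triangle on $2,3,4$ with a fourth node $1$ attached to $2$. In state $13$, the two chains differ only if a $2$ arrives: {\sc fcfm} then moves to state $3$, and the stack to state $1$. In state $31$, they differ only if a $2$ or a $4$ arrives: {\sc fcfm} then moves to state $1$, and the stack to state $3$. Under $\pi$ these two discrepancies cancel, because
\[
\pi(13)\,\mu(2)=\frac{\mu(1)\mu(3)}{\mu(2)+\mu(4)}=\pi(31)\,\bigl(\mu(2)+\mu(4)\bigr).
\]
\end{ex}

\subsection{Reversibility and exchange}

\begin{proposition}
\label{prop:invariant}
For every fully supported $\mu$, we have $\pi P=\pi$.
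\end{proposition}

The proof rests on two observations.

\begin{lemma}
\label{lemma:stack}
We have $\pi Q=\pi$.
\end{lemma}

\begin{proof}
Each move of the stack joins some $w\in\W_q$ and some $wv\in\W_{q+1}$. By (\ref{eq:pi}),
\[
\pi(w)\,Q(w,wv)=\pi(w)\,\mu(v)=\pi(wv)\,r_{q+1}(wv)=\pi(wv)\,Q(wv,w).
\]
So $\pi$ is reversible for $Q$, and hence invariant.
\end{proof}

\begin{lemma}
\label{lemma:exchange}
For $1\le k<q$,
\[
\sum_{w\in\W_q}\pi(w)\,r_k(w)\,\bigl(\delta_{w_{[k]}}-\delta_{w_{[k+1]}}\bigr)=0.
\]
\end{lemma}

\begin{proof}
Exchanging the letters in positions $k$ and $k+1$ is an involution of $\W_q$. It leaves the set $\{w_1,\dots,w_\ell\}$ unchanged for every $\ell\ne k$, so it preserves
\[
\pi(w)\,r_k(w)=\frac{\mu(w_1)\cdots\mu(w_q)}{\prod_{1\le\ell\le q,\ \ell\ne k}r_\ell(w)}.
\]
It also interchanges the words $w_{[k]}$ and $w_{[k+1]}$. Thus the sum equals its own negative.
\end{proof}

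\begin{proof}[Proof of Proposition \ref{prop:invariant}]
Subtract (\ref{eq:Q}) from (\ref{eq:P}) and collect the coefficient of each $r_k(w)$:
\begin{equation}
\label{eq:PminusQ}
P(w,\cdot)-Q(w,\cdot)=\sum_{k=1}^{q-1}r_k(w)\,\bigl(\delta_{w_{[k]}}-\delta_{w_{[k+1]}}\bigr),\qquad w\in\W_q.
\end{equation}
Multiply by $\pi(w)$ and sum over $\W_q$. By Lemma \ref{lemma:exchange} the result is $0$, for every $q$. Each state is entered from finitely many states only, so we may sum over $q$ and get $\pi P=\pi Q$. Lemma \ref{lemma:stack} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Sort the non-empty words of $\W$ by the list $(i_1,\dots,i_m)$ of their distinct letters, in order of first occurrence. The possible lists are the orderings of the independent sets. The words with a given list are those of the form
\[
i_1u_1\,i_2u_2\,\dots\,i_mu_m,\qquad u_j\in\maI_j^{\,*},
\]
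and this decomposition is unique. In (\ref{eq:pi}), every letter of the block $i_ju_j$ has denominator $\mu(\maE(\maI_j))$. Summing over the $u_j$ according to their lengths, we obtain, in $(0,\infty]$,
\[
\pi(\W)=1+\sum_{\maI\in\mathbb I(G)}\ \sum_{(i_1,\dots,i_m)}\ \prod_{j=1}^m\left(\frac{\mu(i_j)}{\mu(\maE(\maI_j))}\sum_{n\in\N}\left(\frac{\mu(\maI_j)}{\mu(\maE(\maI_j))}\right)^{n}\right).
\]

If (\ref{eq:Ncond}) holds, then all these geometric series converge, since each $\maI_j$ is independent, and $\pi(\W)$ equals the right-hand side of (\ref{eq:alpha}). By Proposition \ref{prop:invariant}, $\alpha\pi$ is a stationary probability. The chain is then positive recurrent by (M1), and has no other stationary probability by (M2).

If (\ref{eq:Ncond}) fails for some $\maI$, then the series with $\maI_m=\maI$ diverges, and $\pi(\W)=\infty$. Were the chain positive recurrent, (M1) and (M2) would make the invariant measure $\pi$ a multiple of a probability, which is impossible. \qed

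\begin{remark}
The identity proved by induction in the order-independent approach \cite{BKK95,Com22} is
\[
\sum_{k=1}^{q}\pi(u_1\dots u_{k-1}\,i\,u_k\dots u_{q-1})\ \mu\bigl(\maE(\{i\})\setminus\maE(\{u_1,\dots,u_{k-1}\})\bigr)=\pi(u)\,\mu(i),\qquad ui\in\W_q.
\]
We did not need it, but it follows from the same argument. The exchange in Lemma \ref{lemma:exchange} interchanges the pairs $(w_{[k]},w_k)$ and $(w_{[k+1]},w_{k+1})$, so we may keep track of the deleted letter throughout. The left-hand side, which is the flow into $u$ by deletion of an $i$, thus equals the same flow for the stack, namely $\pi(ui)\,r_q(ui)=\pi(u)\,\mu(i)$.
\end{remark}

\section{Pass-and-swap queues}
\label{sec:PS}

We close with a second use of the exchange. The \emph{pass-and-swap queue} of \cite{CD21} is a continuous-time chain on $\maV^*$, in which class $v$ joins the end of the line at rate $\lambda(v)>0$. We now let $r_k(w)=r(w_1\dots w_k)$, where $r$ is any function that is invariant under permutations of the letters, does not decrease when a letter is appended, and vanishes exactly at $\emptyset$.

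The $k$-th customer completes service at rate $r_k(w)-r_{k-1}(w)$. It then moves toward the tail and takes the place of the first customer with which it is \emph{swappable}, for a given symmetric relation on the classes. The ejected customer goes on in the same way, until one of them passes the end of the line and leaves. Let $d_k(w)$ be the resulting word. The following is the product-form part of \cite[Theorem 2]{CD21}.

\begin{proposition}[Comte and Dorsman]
The measure $\pi(w)=\prod_{\ell=1}^q\lambda(w_\ell)/r_\ell(w)$ satisfies the balance equations of the pass-and-swap queue.
\end{proposition}

\begin{proof}
As in Lemma \ref{lemma:stack}, $\pi$ is reversible for the stack that has the same arrivals and deletes its last letter at rate $r_q(w)$. Since $d_q(w)=w_{[q]}$, the rows of the two generators at $w\in\maV^q$ differ, as in (\ref{eq:PminusQ}), by
\[
\sum_{k=1}^{q-1}r_k(w)\bigl(\delta_{d_k(w)}-\delta_{d_{k+1}(w)}\bigr).
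\]
Fix $1\le k<q$. Let $\theta$ leave $w$ unchanged if $w_k$ and $w_{k+1}$ are swappable, and exchange these two letters otherwise. Then $\theta$ is an involution of $\maV^q$ that preserves $\pi(w)r_k(w)$. Following the moving customer for one step shows that $d_k(w)=d_{k+1}(\theta w)$. Hence the $k$-th term above, multiplied by $\pi(w)$ and summed over $\maV^q$, vanishes.
\end{proof}

\end{document}
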